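# Kottwitz's formula for Weil indices: symmetric pairs, all degrees, and arbitrary base schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a maximal torus in a reductive group over a local field, Kottwitz expressed the Weil index of a canonical quadratic form on the root spaces as an epsilon factor times the sign $e(G)$. We strengthen his theorem in three ways. We extend it to every involution of $G$ and every stable maximal torus. We show that the resulting formulas are truncations of identities between total Stiefel–Whitney classes, valid over every field of characteristic not 2. Finally, we prove the Brauer-group form of the original identity over every base scheme.

## 1. Introduction

### 1.1. Previous results

Let $G$ be a connected reductive group over a field $F$, and put $\Gamma=\mathrm{Gal}(F_s/F)$. Let $T$ be a maximal torus with root system $R$. Write $\mathfrak g=\mathfrak t\oplus V$, where $V$ is the sum of the root spaces. Kottwitz's quadratic form $Q$ on $V$ is the orthogonal sum of the forms on the planes $\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha}$ defined by
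$$[x,y]=Q(x+y)\,h_\alpha\qquad(x\in\mathfrak g_\alpha,\ y\in\mathfrak g_{-\alpha}).$$
Here $h_\alpha$ is the coroot and the bracket is taken in $\mathrm{Lie}(G_{\rm sc})$.

Put $X_T=X_*(T)\otimes\mathbb R$. Put $X_G=X_{T_0}$, where $T_0$ is a maximal torus of a Borel $F$-subgroup of the quasi-split inner form $G_0$. When $F$ is local, fix a nontrivial additive character, and let $\gamma$ and $\epsilon$ denote the corresponding Weil index and Langlands epsilon factor. Let $e(G)$ be the sign of [Ko83]. Kottwitz [Ko] proved
$$e(G)\,\gamma(Q)=\epsilon(X_T-X_G).\tag{K}$$

Earlier, Gan [Ga] had related $e(G)$ to the Killing form. Kaletha [Kal] applied (K) to toral invariants and $L$-packets. Recent work involving automorphisms treats descent of toral invariants [Oi] and twisted Kottwitz signs [CK]. Fröhlich's formula [Fr], Kottwitz's main tool, has been extended to schemes on which 2 is invertible [CET]. To my knowledge, (K) remains the strongest known statement of its kind.

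### 1.2. New results

Assume $\operatorname{char}F\ne2$. Let $\theta$ be an $F$-automorphism of $G$ with $\theta^2=1$, and let $T$ be **any** $\theta$-stable maximal torus. Let $X^\pm\subset X_T$ and $V^\pm\subset V$ be the eigenspaces of $\theta$. Put
$$H=(G^\theta)^\circ,\qquad T^+=(T^\theta)^\circ,\qquad d=\operatorname{rank}H-\dim T^+,$$
where rank means absolute rank.

Two non-proportional roots are *strongly orthogonal* if neither their sum nor their difference is a root. Put $m_\alpha=2$ if $\alpha$ and $\theta\alpha$ are strongly orthogonal, and $m_\alpha=1$ otherwise. Divide $Q$ by $m_\alpha$ on each plane $\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha}$, and let $Q^\pm$ be the restriction of the resulting form to $V^\pm$.

A root is *real* if $\theta\alpha=-\alpha$. A *real line* is a pair $\{\pm\alpha\}$ of real roots. Let $\mathcal P$ be the set of ordered pairs of strongly orthogonal real lines. Let $\chi$ be the sign character of the permutation action of $\Gamma$ on $\mathcal P$.

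**Theorem 1.** *Let $F$ be a local field of characteristic not 2, and let $\gamma_0$ be the Weil index of the form $x^2$. View $\chi$ as a character of $F^\times$. Then*
$$e(H)\,\gamma(Q^+)=\chi(2)\,\gamma_0^{\,d}\,\epsilon(X^+-X_H),$$
$$e(G)e(H)\,\gamma(Q^-)=\chi(2)\,\gamma_0^{-d}\,\epsilon(X^-+X_H-X_G).$$

For $\theta=1$ the first formula is (K). The second is the analogue of (K) for the symmetric space $G/H$, whose tangent space is $\mathfrak t^{\theta=-1}\oplus V^-$. It reduces to (K) for the symmetric space $(G\times G)/G$.

The factor $\chi(2)$ cannot be omitted. Let $E/\mathbb Q_2$ be the unramified quadratic extension, $G=R_{E/\mathbb Q_2}SL_2$, $\theta(g)={}^tg^{-1}$, and $T$ the diagonal torus. Then $\chi$ is the character of $E$, and $\chi(2)=-1$.

Theorem 1 is the part of degree at most 2 of an identity in $\prod_i\mathrm H^i(F)$, where $\mathrm H^i(F)=\mathrm H^i(F,\mathbb Z/2)$. Let $w(Y)$ be the total Stiefel–Whitney class of a real virtual representation $Y$ of $\Gamma$. For quadratic forms put $w(\langle a_1,\dots,a_n\rangle)=\prod(1+(a_i))$. For $q$ of dimension $2m$ put
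$$c(q)=(1+(-1))^m\,w(q)^{-1}.$$
The class $c$ is multiplicative and is trivial on hyperbolic forms.

**Theorem 2.** *Let $F$ be any field of characteristic not 2.*

*(a) There is a class $\mathbf e(G)$, depending only on $G$, such that for every maximal torus $T$*
$$c(Q)=\mathbf e(G)\,w(X_T-X_G).$$
*It equals $1$ if $G$ is quasi-split. Its component of degree 1 vanishes, and its component of degree 2 is Kottwitz's Brauer class $e(G)$, recalled in §3.*

*(b) For every $(G,\theta,T)$ as above,*
$$c(Q^+\perp d\langle-1\rangle)=\mathbf e(H)\,w(X^+-X_H)\,(1+(2)\chi),$$
$$c(Q^-\perp d\langle1\rangle)=\mathbf e(G)\,\mathbf e(H)^{-1}\,w(X^-+X_H-X_G)\,(1+(2)\chi).$$

The higher components carry more information than $e(G)$, already over $\mathbb R$. Counting the positive squares of the Killing form gives $\mathbf e(G)=(1+(-1))^{n(G)-n(G_0)}$, where $n(G)$ is the dimension of the Riemannian symmetric space of $G_{\rm ad}$. For compact $G_2$, the first nontrivial term has degree 8.

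The form $Q$ makes sense for reductive group schemes. Write $C$ and $C_0$ for Clifford and even Clifford algebras. Write $\bar w_2$ for the image of $w_2$ under $\mathbb Z/2\to\mathbb G_m$, $1\mapsto-1$.

**Theorem 3.** *Let $S$ be any scheme, and let $G$ be a reductive $S$-group of constant type with a maximal torus $T$. The centre of $C_0(V,Q)$ is the étale double cover with class $w_1(X_T-X_G)$, and*
$$[C(V,Q)]=e(G)+\bar w_2(X_T-X_G)\quad\text{in }\mathrm H^2(S,\mathbb G_m).$$

No prime is assumed invertible on $S$. Much of Kottwitz's argument already works over any field. What is new in Theorem 3 is the general base, together with a proof that is uniform in the root system and the characteristic. We do not use (K), and Theorem 3 implies it in every characteristic.

Several ideas come from elsewhere. Comparing $Q$ with an invariant form on $\mathfrak g$ is Kottwitz's starting point. The factorization of the Clifford algebra of $\mathfrak g$ is familiar from Kostant [Kos]. Our use of orthogonal roots and odd-degree extensions is inspired by Serre's "cubes" (see [BS]). Cayley transforms are classical for real groups [Kn, §VI.7].

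## 2. Tools

Quadratic characters are written additively. For a finite $\Gamma$-set $A$, let $\mathrm{sgn}_A\in\mathrm H^1(F)$ be its sign character. In characteristic not 2 put
$$u(\eta)=1+(2)\eta\qquad(\eta\in\mathrm H^1(F)).$$
Since $(2)(2)=(2)(-1)=0$, the map $u$ is a homomorphism and $u((-1))=1$.

We use three known results.

**(A)** (Wall; see [Ko, Lemma C.3].) Let $q$ be an even-dimensional form in characteristic not 2. Then $c_1(q)$ is the class of the centre of $C_0(q)$, and $c_2(q)=[C(q)]$.

**(B)** (Weil, Jacquet–Langlands, Deligne; see [Ko, Propositions D.3 and E.1].) Let $F$ be any local field, and read 2-torsion Brauer classes as signs. If $q$ is even-dimensional and $\delta$ is the class of the centre of $C_0(q)$, then $\gamma(q)=\epsilon(\delta)\,[C(q)]$. If $Y$ is a real virtual representation, then $\epsilon(Y)=\epsilon(w_1Y)\,\bar w_2(Y)$.

**(C)** (Kahn [Kah]; see also [Se, §25].) In characteristic not 2, let $E$ be an étale algebra with trace form $q_E(x)=\mathrm{Tr}(x^2)$ and permutation representation $Y_E$. Then
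$$w(q_E)=w(Y_E)\,u(w_1Y_E).$$

By (B), Theorem 3 implies (K). By (A) and (B), Theorem 2 implies Theorem 1, because $\gamma(\langle\pm1\rangle)=\gamma_0^{\pm1}$ and the sign of $(2)\chi$ is $\chi(2)$. It remains to prove Theorems 2 and 3.

**Lemma 4.** *Assume $\operatorname{char}F\neq2$, and let $(U,q)$ be a nondegenerate quadratic space.*

*(a) We have $w(\langle2\rangle q)=w(q)(1+(2))^{\dim q}u(w_1q)$. If $\dim q$ is even, this equals $w(q)u(c_1q)$.*

*(b) Suppose $U_{F_s}$ has an orthogonal basis $(z_i)_{i\in I}$ with $q(z_i)=1$, such that $\Gamma$ permutes the vectors $\pm z_i$. Let $Y$ be the corresponding real signed permutation representation. Then $w(q)=w(Y)u(\mathrm{sgn}_I)$.*

*(c) Let $\Lambda$ be a finite $\Gamma$-set with a free equivariant involution $\lambda\mapsto-\lambda$. Declare one element of each pair positive. Then*
$$\mathrm{sgn}_\Lambda(\sigma)=\#\{\lambda>0:\sigma\lambda<0\}\bmod2.$$
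*Suppose $U_{F_s}=\bigoplus_{\lambda\in\Lambda}U_\lambda$, where $\sigma U_\lambda=U_{\sigma\lambda}$ and $U_\lambda\perp U_\mu$ unless $\mu=-\lambda$. Then*
$$c_1(q)(\sigma)=\sum_{\lambda>0,\ \sigma\lambda<0}\dim U_\lambda\bmod 2.$$

*(d) Let $A\to I$ and $A'\to I$ be maps of finite $\Gamma$-sets with fibres of even size. Suppose that the stabilizer of each $i\in I$ has the same sign character on $A_i$ and on $A'_i$. Then $\mathrm{sgn}_A=\mathrm{sgn}_{A'}$.*

*Proof.* (a) Since $(2)(a)^2=(2)(-1)(a)=0$, we have $1+(2a)=(1+(a))(1+(2))u((a))$. Multiply over a diagonalization.

(b) Let $E$ and $K=E[\sqrt b]$ be the étale algebras of the $\Gamma$-sets $I$ and $\{\pm z_i\}$. Then $q\cong\mathrm{Tr}_{E/F}\langle b\rangle$, so $q_K\cong\langle2\rangle(q_E\perp q)$. Also $Y_K=Y_E\oplus Y$. Part (a) and (C) for $K$ give $w(q_E)w(q)=w(Y_E)w(Y)$. Now apply (C) to $E$.

(c) A permutation commuting with the involution is even if it preserves positivity, and each change of sign is a transposition. This gives the first formula. The character $c_1(q)$ describes the action of $\Gamma$ on the two families of maximal isotropic subspaces. Put $L=\bigoplus_{\lambda>0}U_\lambda$. Then $L$ and $\sigma L$ lie in the same family exactly when $L\cap\sigma L$ has even codimension in $L$.

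(d) The determinant of a representation induced from an even-dimensional representation $Y$ depends only on $\det Y$. ∎

A root is called *long* if it has maximal length in its irreducible component.

**Lemma 5.** *If a finite 2-group acts on a nonempty reduced root system, it preserves a nonempty set $\{\pm\beta_1,\dots,\pm\beta_k\}$ in which the $\beta_i$ are mutually orthogonal long roots.*

*Proof.* Choose a Sylow 2-subgroup of the automorphism group containing the image of the given group. Take all long roots whose reflections lie in it. This set is stable, and it is nonempty by Sylow's theorem. Two non-proportional roots in it are orthogonal, since otherwise the product of their reflections would have order 3. ∎

In characteristic zero, any invariant quadratic form $\kappa$ on a reductive Lie algebra satisfies
$$\kappa=\kappa(h_\alpha)\,Q\quad\text{on }\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha}.\tag{1}$$
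To see this, pair $[x,y]=Q(x+y)h_\alpha$ with $h_\alpha$. On a semisimple Lie algebra, $\kappa$ will denote the invariant form with $\kappa(h_\alpha)=1$ for all long roots $\alpha$. Put $\ell_\alpha=\kappa(h_\alpha)\in\{1,2,3\}$. The value 3 occurs only in type $G_2$.

## 3. Proof of Theorem 3

We may assume $R\ne\emptyset$. Let $\mathbf G$ be the pinned simply connected Chevalley group over $\mathbb Z$ of type $R$. Let $\mathbf T$ be its torus, $\mathbf N$ the normalizer of $\mathbf T$, and $Z$ its centre. Write $\Omega=\mathrm{Aut}(R)=W\rtimes\Omega_0$, where $\Omega_0$ is the group of pinned automorphisms.

The pair $(G_{\rm sc},T_{\rm sc})$ is the twist of $(\mathbf G,\mathbf T)$ by a torsor under
$$\mathbf A=(\mathbf N/Z)\rtimes\Omega_0.$$
Each central extension of $\mathbf A$ by $\mathbb G_m$ gives an obstruction in $\mathrm H^2(S,\mathbb G_m)$ to lifting this torsor. The obstruction is additive in the extension. The three classes in the theorem arise as follows.

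* The split form is $\mathbf V=\mathfrak n\oplus\mathfrak n^-$. It is hyperbolic over $\mathbb Z$, so $C(\mathbf V)=\mathrm{End}(\Sigma)$ with $\Sigma=\bigwedge\mathfrak n$. The class $[C(V,Q)]$ comes from the pullback of $GL(\Sigma)\to PGL(\Sigma)$ to $\mathbf A$.
* Let $\rho$ be the half-sum of the positive roots. The class $e(G)$ comes from the pushout of $\mathbf N\rtimes\Omega_0\to\mathbf A$ along $\rho|_Z$, a character of order at most 2. This extension is restricted from $\mathrm{Aut}(\mathbf G)$, so the class depends only on $G$. Over a field this is the definition of [Ko83].
* Let $X=X_*(\mathbf T)\otimes\mathbb R$, and let $X_0$ be the same space with $\Omega$ acting through $\Omega\to\Omega_0$. The classes $w_i(X_T-X_G)$ are the pullbacks of $w_i(X-X_0)\in\mathrm H^i(\Omega,\mathbb Z/2)$. Over a general base this is their definition. The centre of $G$ cancels in the difference.

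We prove that the first extension is the sum of the other two, over $\mathbb Z$.

**Step 1: a representation over $\mathbb R$.** By (1), rescaling $\mathfrak g_\alpha$ by $\sqrt{\ell_\alpha}$ gives an $\mathbf A$-equivariant isometry
$$(\mathfrak g_{\mathbb R},\kappa)\cong(X,\kappa)\perp(\mathbf V_{\mathbb R},Q).$$
Let $\pi$ be the parity operator on $\Sigma$. Then $h+v\mapsto h\otimes\pi+1\otimes v$ defines an isomorphism with an ordinary tensor product,
$$C(\mathfrak g_{\mathbb R})\cong C(X)\otimes\mathrm{End}(\Sigma_{\mathbb R}).$$
Since $\mathbf G$ is simply connected, its adjoint representation lifts uniquely to $s:\mathbf G_{\mathbb R}\to\mathrm{Spin}(\mathfrak g_{\mathbb R})$. By uniqueness, $s$ is $\Omega_0$-equivariant. On $\mathbf T$ it is the usual spin lift:
$$s(t)=1\otimes\Phi_0(t),\qquad\Phi_0(t)=\rho(t)^{-1}\textstyle\bigwedge(\mathrm{Ad}(t)|_{\mathfrak n}).$$
Note that $\Phi_0$ is defined over $\mathbb Z$.

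The form $\kappa$ is positive definite on $X$. Let $\mathrm{Pin}(X)\subset C(X)^\times$ be the group generated by the unit vectors, and let $\widetilde W$ be the preimage of $W$ in it. If $p\in\widetilde W$ lies over $\tau\in W$, then $php^{-1}=\det(\tau)\,\tau h$ for $h\in X$.

Let $n\in\mathbf N(\mathbb Z)$ also lie over $\tau$. Every automorphism of a matrix algebra over $\mathbb Z$ is inner. So we can choose $y\in GL(\Sigma)(\mathbb Z)$ with $yvy^{-1}=nv$ for all $v\in\mathbf V$. Then
$$y\pi y^{-1}=\det(n|_{\mathbf V})\,\pi=\det(\tau)\,\pi.\tag{2}$$
Hence $p\otimes y$ is an even element of $C(\mathfrak g_{\mathbb R})$ inducing $\mathrm{Ad}(n)$. Even central elements are scalars. Therefore
$$s(n)=p\otimes\Phi(p,n)\quad\text{for a unique }\Phi(p,n)\in\mathbb R^\times y.\tag{3}$$

**Step 2: the representation is integral.** By (3), $\Phi$ is a homomorphism on the finite group $\widetilde W\times_W\mathbf N(\mathbb Z)$. Thus $|\det\Phi(p,n)|=1$, which forces $\Phi(p,n)=\pm y$.

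Consider the $\mathbb Z$-group
$$\widetilde{\mathbf A}=(\widetilde W\times_W\mathbf N)\rtimes\Omega_0.$$
It is a disjoint union of translates of $\mathbf T$ by integral points. So the formula
$$\Phi(p,tn,a)=\Phi_0(t)\,\Phi(p,n)\,\textstyle\bigwedge(a|_{\mathfrak n})$$
defines a morphism $\widetilde{\mathbf A}\to GL(\Sigma)$ over $\mathbb Z$. By (3) and the equivariance of $s$, it is a homomorphism over $\mathbb R$ lifting $\mathbf A\to PGL(\Sigma)$. By flatness, the same holds over $\mathbb Z$.

The kernel of $\widetilde{\mathbf A}\to\mathbf A$ is $\{\pm1\}\times Z$, and $\Phi(\pm1,z)=\pm\rho(z)$ on it. Hence the first extension is the sum of the extension defining $e(G)$ and the extension induced by $\widetilde W\rtimes\Omega_0\to\Omega$.

**Step 3: the class of $\widetilde W\rtimes\Omega_0$.** Choose lifts $p_\omega\in\mathrm{Pin}(X)$ of the elements $\omega\in\Omega$. Reflections lift to involutions, so the cocycle $\xi$ of these lifts represents $w_2(X)$. Write $|\cdot|$ for parity. An element $a\in\Omega_0$ acts on $\widetilde W$ by
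$$p\mapsto(-1)^{|a||p|}p_a\,p\,p_a^{-1}.$$
Consequently the section $\omega=\tau a\mapsto(p_\omega p_a^{-1},a)$ has cocycle $\xi(\omega,\omega')\,\xi(a,a')\,(-1)^{|a||\tau'|}$. Its class is
$$w_2(X)+w_2(X_0)+w_1(X_0)\bigl(w_1(X)+w_1(X_0)\bigr)=w_2(X-X_0).$$
This proves the formula for $[C(V,Q)]$.

Finally, by (2), an element over $\tau a$ interchanges the even and odd parts of $\Sigma$ exactly when $\det\tau=-1$. The character $\tau a\mapsto\det\tau$ is $w_1(X-X_0)$. This proves the assertion about the centre of $C_0$. ∎

## 4. Proof of Theorem 2(a)

Put $\mathbf e(G,T)=c(Q)\,w(X_T-X_G)^{-1}$. By Theorem 3 and (A), its components of degrees 1 and 2 are $0$ and $e(G)$. If $T$ lies in a Borel $F$-subgroup, then $Q$ is hyperbolic and $\mathbf e(G,T)=1$. It remains to show that $\mathbf e(G,T)$ is independent of $T$.

### 4.1. Reductions for both parts of Theorem 2

*We may assume that $G$ is adjoint.* The map $H\to(G_{\rm ad}^\theta)^\circ$ is surjective with central kernel. The forms, $d$ and $\chi$ are unchanged, and the centre of $G$ cancels from all the virtual representations.

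*We may assume that $\operatorname{char}F=0$.* Otherwise let $\mathcal O$ be a Cohen ring of $F$, with fraction field $K$. The group $G$ and any of its maximal tori lift to $\mathcal O$. So does $\theta$, viewed as a homomorphism from $\mu_2$ to the smooth affine group $\mathrm{Aut}(G,T)$ [SGA3, XXIV 1.21 and XI 4.1–4.2].

The fixed subgroup of the lifted involution is smooth, and its identity component is a reductive $\mathcal O$-group [Co, Proposition 3.1.3]. All the forms in the theorem lift to nondegenerate forms over $\mathcal O$. Thus each class over $K$ is the inflation of the corresponding class over $F$. Inflation $\mathrm H^*(F)\to\mathrm H^*(K)$ is injective.

*We may assume that $\Gamma$ is a pro-2 group.* Restriction to a Sylow 2-subgroup is injective on cohomology modulo 2.

We make these three assumptions from now on. For part (a), multiplicativity also lets us assume that $G$ is $F$-simple.

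### 4.2. Types other than $G_2$

Write $\equiv$ for equality modulo the group $u(\mathrm H^1(F))$. It suffices to show that $\mathbf e(G,T)$ is independent of $T$ modulo this group. Indeed, the ratio for two tori is then of the form $1+(2)\eta$, and its component of degree 2 vanishes by Theorem 3.

By (1) and Lemma 4(a),
$$w(Q)\,w(\kappa|_{\mathfrak t})\equiv w(\kappa).\tag{4}$$
Let $M=X_*(T)\otimes\mathbb Q$. For a homomorphism $\varphi:\Gamma\to\Omega$, let $q_\varphi$ be the twist of $(M\otimes F,\kappa)$ by $\varphi$. Let $X_\varphi$ be the corresponding real representation, and put $\delta(\varphi)=w(q_\varphi)/w(X_\varphi)$. Let $\varphi_0$ be the projection of $\varphi$ to $\Omega_0$.

The homomorphisms attached to the maximal tori of $G$ all have the same projection. So by (4) it suffices to prove
$$\delta(\varphi)\equiv\delta(\varphi_0)\quad\text{for every }\varphi.$$

We use descending induction on $\dim M^{\varphi(\Gamma)}$. If no root vanishes on this fixed space, then $\varphi(\Gamma)$ fixes a chamber. In that case $\varphi$ is $W$-conjugate to $\varphi_0$, and we are done.

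Otherwise apply Lemma 5 to the system of roots vanishing on the fixed space. We obtain a stable set $B=\{\pm\beta_1,\dots,\pm\beta_k\}$. After shrinking $B$, we may assume that all $\ell_{\beta_i}$ have the same value $\ell\in\{1,2\}$. Let $W_B$ be generated by the reflections in the $\beta_i$. Let $\varphi'(\sigma)$ be the unique element of $W_B\varphi(\sigma)$ that permutes $\beta_1,\dots,\beta_k$. Then $\varphi'$ is a homomorphism with projection $\varphi_0$.

Let $L$ be the span of the $h_{\beta_i}$. The two actions agree on $L^\perp$, and on $L$ both are signed permutation actions. By Lemma 4(a),(b), the space $L$ contributes a factor $\equiv(1+(\ell))^k$ to both $\delta(\varphi)$ and $\delta(\varphi')$. Hence $\delta(\varphi)\equiv\delta(\varphi')$.

The fixed space of $\varphi'$ contains that of $\varphi$, which lies in $L^\perp$. It also contains $\sum h_{\beta_i}$. So it is strictly larger, and induction applies.

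### 4.3. Type $G_2$

Here $(G,T)=R_{E/F}(G_1,T_1)$, where $G_1$ is the automorphism group of an octonion algebra over $E$. Let $\mathbb O_0$ be the space of pure octonions, with the quadratic form $x\mapsto x^2$.

The Galois group of $E$ acts on the roots through a 2-group. We may take this to lie in the group generated by the reflections in a short root $\alpha$ and an orthogonal long root $\beta$. Let $(a),(b)\in\mathrm H^1(E)$ be the characters by which it acts on $\alpha$ and $\beta$. Write Kottwitz's form for $(G_1,T_1)$ as $Q_{\rm long}\perp Q_{\rm short}$. By (1), over $E$,
$$\kappa\cong(Q_{\rm long}\perp\langle b\rangle)\perp\langle3\rangle(Q_{\rm short}\perp\langle a\rangle).\tag{5}$$

We claim that $Q_{\rm short}\perp\langle a\rangle\cong\mathbb O_0$. In the split case, the zero weight line of $\mathbb O_0$ is spanned by an element of square 1. Short reflections negate this element, and long reflections fix it. Thus in our twist the line is spanned by an element $i$ with $i^2=a$.

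For each short root $\nu$, the weights $0,\pm\nu$ of $\mathbb O_0$ form the adjoint representation of the corresponding $\mathfrak{sl}_2$. For an off-diagonal matrix $v\in\mathfrak{sl}_2$ we have $[v,h_\nu]^2=-4Q(v)$. Hence $v\mapsto v(i)$ is a bijection from the sum of the short root spaces onto $i^\perp\subset\mathbb O_0$, and
$$v(i)^2=-4a\,Q_{\rm short}(v).$$
Left multiplication by $i$ is a similitude of $i^\perp$ with multiplier $-a$. The composite of these two maps has multiplier $4a^2$, a square. This proves the claim.

By (5) and Witt cancellation, $Q_{\rm long}\perp\langle b\rangle$ is also independent of $T_1$. Therefore $Q\perp\mathrm{Tr}_{E/F}\langle a,b\rangle$ is independent of $T$. Applying Lemma 4(b) twice gives $w(\mathrm{Tr}_{E/F}\langle a,b\rangle)=w(X_T)$, since the two factors $u$ cancel. So $w(Q)w(X_T)$ is independent of $T$, as required. ∎

## 5. Proof of Theorem 2(b)

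The form $Q^+\perp Q^-$ is obtained from $Q$ by dividing by 2 on the sum of the root spaces with $m_\alpha=2$. That subspace has $c_1=0$, by Lemma 4(c) applied to the two-dimensional spaces $\mathfrak g_\alpha\oplus\mathfrak g_{\theta\alpha}$. Lemma 4(a) then gives $c(Q^+\perp Q^-)=c(Q)$. So the second formula follows from the first and from part (a).

We prove the first formula by induction on $d$. By (1), on the part of $V^+$ coming from $\pm\alpha,\pm\theta\alpha$,
$$Q^+=\kappa/(\ell_\alpha m_\alpha).\tag{6}$$

### 5.1. The case with no real roots

Here the centralizer of $T^+$ in $G$ is $T$. So $T^+$ is a maximal torus of $H$, we have $d=0$ and $\chi=0$, and $V^+$ is the sum of the root spaces of $H$.

Suppose that $\alpha$ contributes to $V^+$, and let $\bar\alpha$ be its restriction to $T^+$. The coroot $h_{\bar\alpha}$ is the multiple of $h_\alpha+h_{\theta\alpha}$ on which $\alpha$ takes the value 2. Moreover $\alpha-\theta\alpha$ is not a root, since it would be real. This leaves three cases.

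| Case | $h_{\bar\alpha}$ | $\kappa(h_{\bar\alpha})$ | $m_\alpha$ |
|---|---|---|---|
| $\theta\alpha=\alpha$ | $h_\alpha$ | $\ell_\alpha$ | 1 |
| $\alpha,\theta\alpha$ strongly orthogonal | $h_\alpha+h_{\theta\alpha}$ | $2\ell_\alpha$ | 2 |
| $\langle\theta\alpha,\alpha^\vee\rangle=-1$ | $2(h_\alpha+h_{\theta\alpha})$ | $4\ell_\alpha$ | 1 |

Apply (1) to $\kappa|_{\mathfrak h}$ and compare with (6). The form $Q^+$ agrees with Kottwitz's form for $(H,T^+)$, except for a factor 4 on an orthogonal summand defined over $F$. The two forms are therefore isometric, and the formula follows from part (a) for $H$.

### 5.2. A Cayley transform defined over $F$

Now suppose that the system $R_{\rm re}$ of real roots is nonempty. Apply Lemma 5 to it, obtaining
$$B=\{\pm\beta_i:i\in I\},\qquad |I|=k.$$
The $\beta_i$ are strongly orthogonal in $R$: a root $\beta_i\pm\beta_j$ would be a real root in the component of $\beta_i$, longer than $\beta_i$. Let $s_i$ be the reflection in $\beta_i$, and let $W_B=\langle s_i:i\in I\rangle$.

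The subalgebras $\mathfrak s_i\cong\mathfrak{sl}_2$ attached to the $\beta_i$ commute and are $\theta$-stable. The fixed space $\mathfrak s_i^\theta$ is a line in $\mathfrak g_{\beta_i}\oplus\mathfrak g_{-\beta_i}$. It is spanned by a vector $z_i$ with $Q(z_i)=1$, unique up to sign. Thus $\Gamma$ permutes the $\pm z_i$. Let $Y$ be the resulting signed permutation representation.

The subspace
$$\Bigl(\bigcap_i\ker\beta_i\Bigr)\oplus\bigoplus_iF_sz_i$$
is a Cartan subalgebra stable under $\Gamma$ and $\theta$. Let $T'$ be the corresponding maximal $F$-torus, and mark its data with a prime.

Over $F_s$, an element of the product of the groups $SL_2$ carries each $h_{\beta_i}$ to $z_i$. It identifies the roots of $T'$ with $R$, and the action of $\theta$ on them with $\theta'=\theta\prod s_i$. Consequently
$$X'^+=X^+\oplus Y,\qquad d'=d-k,\qquad R'_{\rm re}=R_{\rm re}\cap B^\perp.$$
The last identification is $\Gamma$-equivariant, since those root spaces are unchanged.

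Let $U$ be the $\theta$-fixed part of $\bigoplus_{\alpha\notin B}\mathfrak g_\alpha$. Then $V'^+=U$, while $V^+$ is the orthogonal sum of $U$ and the span of the $z_i$. We shall prove
$$w(Q^+|_U)=w(Q'^+)\,u(\chi+\chi'+\mathrm{sgn}_I).\tag{7}$$
Granting this, Lemma 4(b) and the induction hypothesis give
$$\begin{aligned}c(Q^+\perp d\langle-1\rangle)&=c(Q^+|_U\perp d'\langle-1\rangle)\,w(Y)^{-1}u(\mathrm{sgn}_I)\\&=c(Q'^+\perp d'\langle-1\rangle)\,w(Y)^{-1}u(\chi+\chi')\\&=\mathbf e(H)\,w(X^+-X_H)\,u(\chi),\end{aligned}$$
which is the required formula.

To prove (7), write $U=U_0\oplus U_1$, where $U_0$ is fixed by $T^+$ and $U_1$ is the sum of its nonzero weight spaces. This decomposition is orthogonal for $\kappa$, $Q^+$ and $Q'^+$.

### 5.3. The nonzero weights

We show that $w(Q^+|_{U_1})=w(Q'^+|_{U_1})$. The factors of type $G_2$ can be treated separately from the others.

**Factors not of type $G_2$.** Let $\lambda\ne0$ be a character of $T^+$. The weight space $\mathfrak h_\lambda$ is a direct sum of one-dimensional summands $(\mathfrak g_\alpha+\mathfrak g_{\theta\alpha})^\theta$. Call such a summand *marked* if $\ell_\alpha m_\alpha=2$. Otherwise $\ell_\alpha m_\alpha$ is 1 or 4.

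By (6), up to isometry $Q^+$ is obtained from $\kappa$ by scaling the span of the marked summands by 2. The same holds for $T'$. By Lemma 4(a),(c), it suffices to show that the number of marked summands in each $\mathfrak h_\lambda$ has the same parity for $T$ and $T'$.

This is a statement over $F_s$, so we may perform the transforms one at a time. Let $\beta$ be the root being transformed, so that $\theta'=\theta s_\beta$. Consider a $\beta$-string of roots $\mu+j\beta/2$, with $\mu\perp\beta$, restricting to $\lambda$. The sum of its root spaces is the same for both tori.

Suppose $\theta\mu\ne\mu$. The string and its image under $\theta$ contribute one summand for each $j$. Since $s_\beta$ commutes with $\theta$ and $\theta'$, the summands for $j$ and $-j$ are marked simultaneously, for either torus. The summand for $j=0$, if present, has the same marking for both tori, because $\theta'\mu=\theta\mu$. So the parities agree.

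Suppose $\theta\mu=\mu$. For $T$, the involution reverses the string. For $T'$, it fixes each root of the string. It acts on successive root spaces of $T'$ with alternating signs, because it negates the two $T'$-root spaces of this $\mathfrak{sl}_2$. There are three possible lengths.

* *One root.* Nothing changes.
* *Two roots.* Each torus gives one summand, with the same $\ell_\alpha$ and with $m_\alpha=1$.
* *Three roots.* The two ends are long and strongly orthogonal, and the middle root is short. For $T$, every summand is therefore marked, so the count is the dimension of the fixed space. For $T'$, the fixed space is either the middle root space or the sum of the two end spaces. In the first case the counts are 1 and 1. In the second they are 2 and 0.

The parities agree in every case.

**Factors of type $G_2$.** Here we construct an isometry. Nothing changes in the geometric factors containing no $\beta_i$. A factor containing some $\beta_i$ is $\theta$-stable. It contributes to $U_1$ only if $\theta$ acts on its roots as $s_i$, and then all its $m_\alpha$ and $m'_\alpha$ equal 1. Its $\beta_i$-strings have one, two or four roots. On strings with at most two roots, both forms equal $\kappa/\ell_\alpha$.

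Let $U_*$ be the fixed part of the sum of all strings with four roots. Let $P$ and $P'$ be the projections of $U_*$ onto its long-root part along its short-root part, for $T$ and $T'$ respectively. They are defined over $F$ and are self-adjoint for $\kappa$.

Identify one such string with the space of binary cubics. We can arrange that $\theta$ acts by $y\mapsto-y$, that the root vectors for $T'$ are the monomials in $x,y$, and that those for $T$ are the monomials in $x+y,x-y$. In the fixed plane, the long and short parts are then spanned by
$$x^3+3xy^2,\quad x^3-xy^2\quad\text{for }T;\qquad\qquad x^3,\quad xy^2\quad\text{for }T'.$$
It follows that
$$PP'P=\tfrac14P,\qquad(1-P)(1-P')(1-P)=\tfrac14(1-P).$$
Thus $2P'P+2(1-P')(1-P)$ is a $\kappa$-isometry of $U_*$ defined over $F$. It takes the long and short parts for $T$ to those for $T'$. By (6), it is an isometry from $Q^+$ to $Q'^+$ on $U_*$.

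### 5.4. The zero weight

Let $\alpha\in R_{\rm re}\setminus B$. Since $\beta_i$ is long in $R_{\rm re}$, the $\beta_i$-string through $\alpha$ has at most two roots. Hence
$$\alpha=\mu+\tfrac12\sum_{i\in J}\pm\beta_i,\qquad\mu\perp B,\quad J\subset I,\tag{8}$$
and $W_B$ changes the signs arbitrarily. We need the following observation.

$(*)$ *Let $\alpha'$ be obtained from $\alpha$ by changing $f$ signs in (8). Then $\alpha$ and $\alpha'$ are strongly orthogonal exactly when $f=2$ and $\alpha$ is long in $R_{\rm re}$.*

Indeed, $\langle\alpha',\alpha^\vee\rangle=2-fr$, where $r=|\beta_i|^2/|\alpha|^2\in\{1,2,3\}$ for $i\in J$. This vanishes only for $(f,r)=(1,2)$ or $(2,1)$. In the first case $\alpha-\alpha'$ is a root. In the second the roots are long and orthogonal, hence strongly orthogonal.

Let $O$ be a $W_B$-orbit of real lines outside $B$, and let $J(O)$ be the associated set $J$. The sum of the root spaces belonging to $O$ is stable under all $\mathfrak s_i$, so it is the same for $T$ and $T'$. Let $U_O$ be its $\theta$-fixed part. Then $U_0$ is the orthogonal sum of the $U_O$.

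Call $O$ *special* if its roots are long in $R_{\rm re}$ and $|J(O)|=2$. We have $m_\alpha=1$ and $\theta'\alpha=-(\prod s_i)\alpha$. So by $(*)$, $Q^+=2Q'^+$ on $U_O$ if $O$ is special, and $Q^+=Q'^+$ on $U_O$ otherwise. By Lemma 4(a) and §5.3,
$$w(Q^+|_U)=w(Q'^+)\,u(\eta),\qquad\eta=c_1\Bigl(\bigoplus_{O\text{ special}}U_O\Bigr).$$

Let $O$ be special, with $J(O)=\{i,j\}$. It has eight roots $\pm\mu+\frac12(\pm\beta_i\pm\beta_j)$, and $\theta'$ changes the sign of $\mu$. Thus $U_O$ has dimension 4, and $(z_i,z_j)$ acts on it with the four weights $(\pm1,\pm1)$, each occurring once.

The stabilizer of $O$ in $\Gamma$ acts on $z_i,z_j$ by signed permutations. A sign change permutes the four weights evenly, and the interchange of $i$ and $j$ permutes them oddly. By Lemma 4(c),(d),
$$\eta=\mathrm{sgn}_{\mathcal J},\qquad\mathcal J=\{(O,i):O\text{ special},\ i\in J(O)\}.$$
To prove (7), it remains to show that
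$$\chi=\chi'+\mathrm{sgn}_I+\mathrm{sgn}_{\mathcal J}.\tag{9}$$

### 5.5. The sign character on $\mathcal P$

The real lines fixed by $W_B$ are those in $B$ and those orthogonal to $B$. We split $\mathcal P$ into three $\Gamma$-stable parts. Each has the free involution $(a,b)\mapsto(b,a)$, so Lemma 4(c) applies.

**Pairs of fixed lines.** The pairs inside $B$ contribute the parity of the number of inversions on $I$, which is $\mathrm{sgn}_I$. The pairs orthogonal to $B$ contribute $\chi'$. The mixed pairs form two copies of one $\Gamma$-set and contribute zero.

**Pairs in distinct orbits, not both fixed.** Order the $W_B$-orbits, and call a pair positive if its first member lies in the earlier orbit. The positive pairs made negative by an element of $\Gamma$ form a union of blocks $\mathcal P\cap(O\times O')$. The 2-group $W_B$ acts on each such block without fixed points, so each block has even size. The contribution is zero.

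**Pairs in a single orbit $O$.** By $(*)$, these exist only if the roots of $O$ are long in $R_{\rm re}$ and $n=|J(O)|\ge2$. Taking lengths in (8) shows that $n\le4$, with $\mu=0$ exactly when $n=4$. So $O$ is the set of sign vectors $\{\pm\}^n$, taken modulo an overall sign when $n=4$. It has $4,8,8$ elements for $n=2,3,4$.

The stabilizer of $O$ acts through signed permutations of the coordinates. We compute the sign character of $\mathcal P\cap(O\times O)$ on generators of the group of signed permutations. For an involution, its value is the parity of the number of strongly orthogonal unordered pairs whose two members are interchanged.

By $(*)$, a single sign change interchanges no such pair. A transposition of two coordinates moves exactly those lines whose signs differ in these coordinates, and it changes two signs in each. So it interchanges $|O|/4=1,2,2$ such pairs for $n=2,3,4$.

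Thus the character is trivial unless $O$ is special, and for special $O$ it is the sign of the permutation of $J(O)$. By Lemma 4(d), the total contribution of this part is $\mathrm{sgn}_{\mathcal J}$.

Adding the three contributions gives (9). This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## References

[BS] E. Bayer-Fluckiger and J.-P. Serre, *Lines on cubic surfaces, Witt invariants and Stiefel–Whitney classes*, arXiv:1909.05312.

[CET] Ph. Cassou-Noguès, B. Erez and M. J. Taylor, *Twists of symmetric bundles*, arXiv:math/0404219.

[CK] Y. Cheng and T. Kaletha, *The Aubert and Bernstein involutions for disconnected groups*, arXiv:2607.10660.

[Co] B. Conrad, *Reductive group schemes*, in Autour des schémas en groupes I, Panoramas et Synthèses 42–43, 2014.

[Fr] A. Fröhlich, *Orthogonal representations of Galois groups, Stiefel–Whitney classes and Hasse–Witt invariants*, J. Reine Angew. Math. 360 (1985), 84–123.

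[Ga] W. T. Gan, *A note on Kottwitz's invariant $e(G)$*, J. Algebra 208 (1998), 372–377.

[Kah] B. Kahn, *Classes de Stiefel–Whitney de formes quadratiques et de représentations galoisiennes réelles*, Invent. Math. 78 (1984), 223–256.

[Kal] T. Kaletha, *Epipelagic $L$-packets and rectifying characters*, Invent. Math. 202 (2015), 1–89.

[Kn] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.

[Ko] R. E. Kottwitz, *Reductive groups, epsilon factors and Weil indices*, arXiv:1612.05550.

[Ko83] R. E. Kottwitz, *Sign changes in harmonic analysis on reductive groups*, Trans. Amer. Math. Soc. 278 (1983), 289–297.

[Kos] B. Kostant, *Clifford algebra analogue of the Hopf–Koszul–Samelson theorem, the $\rho$-decomposition $C(\mathfrak g)=\mathrm{End}\,V_\rho\otimes C(P)$, and the $\mathfrak g$-module structure of $\bigwedge\mathfrak g$*, Adv. Math. 125 (1997), 275–350.

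[Oi] M. Oi, *Twisted endoscopic character relation for toral supercuspidal $L$-packets of classical groups*, arXiv:2603.15113.

[Se] J.-P. Serre, *Cohomological invariants, Witt invariants, and trace forms*, in Cohomological Invariants in Galois Cohomology, Univ. Lecture Ser. 28, Amer. Math. Soc., 2003.

[SGA3] M. Demazure and A. Grothendieck, *Schémas en groupes*, Lecture Notes in Math. 151–153, Springer, 1970.
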